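\documentclass[runningheads,a4paper]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\T}{\mathcal T}
\newcommand{\Aut}{\mathcal P}
\newcommand{\score}{\mathit{score}}
\newcommand{\poly}{\mathrm{poly}}

\begin{document}

\mainmatter

\title{Synthesizing Lasso-precise and Approximate Implementations by Backward Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Lasso-precise Synthesis by Backward Induction}
\institute{}
\maketitle

\begin{abstract}
A specification that cannot be met for all inputs may become realizable when the inputs are limited to lassos of length $k$. The main theorem of Dimitrova, Finkbeiner and Torfah states that synthesis under this restriction takes time polynomial in the size of a deterministic parity automaton for the specification and exponential in $k$. They state the same bound for the approximate problem, in which a given fraction of the inputs may be violated. We give one short, self-contained proof of both results. An input lasso is determined by its first $2k$ letters, so the best possible implementation can be found by backward induction on a finite tree, with a graph search at each leaf. The proof needs no automaton for the set of lassos, no tree automata, and no algorithm for parity games.
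\end{abstract}

\section{Introduction}\label{sec:intro}

Reactive synthesis turns a temporal specification into a system that responds correctly to whatever inputs it receives. Often no such system exists, because a correct response would require knowledge of future inputs. Dimitrova, Finkbeiner and Torfah~\cite{DFT19} proposed to demand correctness only on the input sequences $u\cdot v^\omega$ with $|u\cdot v|=k$, for a given bound $k$. A system that is correct on all of these is called \emph{lasso-precise}, and one that is correct on a prescribed fraction of them is called \emph{approximate}.

For example, consider a predictor, which in each step sets an output bit $g$ and then sees an input bit $r$. The specification
\[
\Diamond\Box\,(g\leftrightarrow r)
\]
asks that all but finitely many predictions be right. It is unrealizable, since the environment can contradict every prediction. For each bound $k$, however, it has a lasso-precise implementation. As we will see, the first $2k$ input letters determine all later ones, so the predictor can watch for $2k$ steps and make no mistake afterwards.

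The same reasoning applies to every specification. After $2k$ steps the environment has no choices left, and finding suitable outputs amounts to finding a path in a graph. What remains to be chosen are the first $2k$ outputs, and this is an optimization problem on a finite tree.

In this paper we use this observation to reprove the synthesis theorem of~\cite[Theorem~5]{DFT19}: for a deterministic parity automaton $\Aut$, a lasso-precise implementation can be found, or shown not to exist, in time polynomial in $|\Aut|$ and exponential in $k$. Our algorithm maximizes the number of inputs on which the specification holds. It therefore also proves the approximate version~\cite[Theorem~7]{DFT19}, with no further work and for all error rates at once.

Section~\ref{sec:related} compares the proof with earlier work, and Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:synthesis} contains the entire proof and relies on no outside results. Section~\ref{sec:conclusion} concludes.

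\section{Related Work}\label{sec:related}

Synthesis against environments with a bounded number of states was introduced by Kupferman, Lustig, Vardi and Yannakakis~\cite{KLVY11}. Raju, Ehlers and Topcu~\cite{RET21} proved it PSPACE-hard and studied when a system can learn such an environment safely. In that setting, what the system learns depends on how it probes the environment. An input lasso, in contrast, reveals itself whatever the system does. Lasso-precise approximations of $\omega$-regular languages are studied in~\cite{DFT19b}.

The closest work is~\cite{DFT19} itself, whose proof is the only earlier one we know of. It builds a finite automaton with $(2^{|I|}+1)^k(k+1)^k$ states, where $I$ is the set of input propositions, that keeps a pointer into each candidate loop of the input. It verifies this automaton by an invariant (Theorem~2 there), forms a recolored product with $\Aut$ (Theorem~4), and obtains the synthesis theorem as a consequence. This last step leaves a two-player parity game to be solved, which inherits the colors of $\Aut$. If the number of colors is unbounded, a running time polynomial in $|\Aut|$ requires either a further analysis of the game or a polynomial-time algorithm for parity games. Such algorithms have appeared in recent preprints (see Comin~\cite{Comin26} and the references there), and they are far more involved than anything used here. Our proof dispenses with the pointer automaton, its invariant and the game.

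For the approximate problem, \cite{DFT19} uses a separate construction, a tree automaton that guesses the $m$ inputs on which the specification is to hold. Its size is given as $(2^k)^{m+1}\cdot|\Aut|$. For a fixed error rate $\epsilon<1$ and $I\neq\emptyset$ we have $m\geq(1-\epsilon)2^k$, so this estimate is doubly exponential in $k$. Our recursion never enumerates sets of inputs, and it attains the singly exponential bound stated in the theorem.

The ingredients of our proof are classical. Lemma~\ref{lem:prefix} is an easy weak form of the periodicity theorem of Fine and Wilf~\cite{FW65}. It is also implicit in the symbolic encoding of~\cite[Section~6.1]{DFT19}, which unrolls lassos to length $2k$ to avoid counting a sequence twice, but the proofs of Theorems~5 and~7 there do not use it. Lemma~\ref{lem:known} is the usual emptiness test for parity word automata (see, e.g.,~\cite{KKV01}), and the recursion is finite-horizon dynamic programming~\cite{Bellman57}. Our contribution is the observation that these suffice for both theorems.

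\section{Preliminaries}\label{sec:prelim}

Let $I$ and $O$ be disjoint finite sets of input and output propositions, and put $\Sigma_I=2^I$, $\Sigma_O=2^O$ and $\Sigma=2^{I\cup O}$. Positions in words are numbered from $0$, and $\lambda$ is the empty word. For $x\in\Sigma_I^\omega$ and $y\in\Sigma_O^\omega$, the word $x\cup y\in\Sigma^\omega$ is their letterwise union.

\paragraph{Lassos.}
A \emph{lasso of length $k\geq1$} is a pair $(u,v)$ of finite words with $v\neq\lambda$ and $|u\cdot v|=k$. It represents the word $u\cdot v^\omega$. Let $X_k\subseteq\Sigma_I^\omega$ be the set of input sequences represented by lassos of length $k$. Equivalently, taking $p=|v|$, we have $x\in X_k$ if and only if for some $p\in\{1,\dots,k\}$
\begin{equation}\label{eq:period}
x_i=x_{i-p}\qquad\text{for all } i\geq k.
\end{equation}

\paragraph{Implementations.}
An \emph{implementation} $\T=(T,t_0,\tau,o)$ has a finite set $T$ of states, an initial state $t_0$, transitions $\tau\colon T\times\Sigma_I\to T$ and outputs $o\colon T\to\Sigma_O$. On input $x\in\Sigma_I^\omega$ it visits the states $t_{i+1}=\tau(t_i,x_i)$ and produces the \emph{trace} $\T(x)$, whose letter at position $i$ is $x_i\cup o(t_i)$. The output at position $i$ thus depends only on $x_0\dots x_{i-1}$.

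\paragraph{Parity Automata.}
A \emph{deterministic parity automaton} $\Aut=(Q,q_0,\delta,\mu)$ has a finite set $Q$ of states, an initial state $q_0$, transitions $\delta\colon Q\times\Sigma\to Q$ and colors $\mu\colon Q\to\mathbb N$. A run is \emph{accepting} if the highest color it sees infinitely often is even. We write $L(\Aut,q)$ for the set of words whose run from $q$ is accepting, and $L(\Aut)$ for $L(\Aut,q_0)$. The size $|\Aut|$ is the length of the tables for $\delta$ and $\mu$. The number of colors is unrestricted.

\section{Synthesis of Lasso-precise and Approximate Implementations}\label{sec:synthesis}

We first phrase both problems as a single maximization problem and show that $2k$ letters identify an input. We then solve the maximization problem.

\subsection{Optimal implementations}

Fix an automaton $\Aut$ and a bound $k\geq1$.

\begin{definition}[Score]
The \emph{score} of an implementation $\T$ is
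\[
\score(\T)=|\{x\in X_k\mid \T(x)\in L(\Aut)\}|.
\]
We call $\T$ \emph{$k$-lasso-precise} if $\score(\T)=|X_k|$, and an \emph{$\epsilon$-$k$-approximation} if $\score(\T)\geq(1-\epsilon)\,|X_k|$.
\end{definition}

Since $\T$ has exactly one trace for each input sequence, these are the notions of~\cite[Definitions~2 and~3]{DFT19}. As there, a sequence is counted once, however many lassos represent it.

\medskip
\noindent{\bf Problem definition: Synthesis of optimal implementations.}

\noindent
Given $\Aut$ and $k$, compute an implementation of maximal score.
\medskip

\begin{lemma}\label{lem:prefix}
Every word $w\in\Sigma_I^{2k}$ is a prefix of at most one word in $X_k$.
\end{lemma}
\begin{proof}
Let $x,x'\in X_k$ satisfy~\eqref{eq:period} with periods $p$ and $r$, respectively. Suppose that they first differ at a position $i\geq2k$. Then $i-p\geq k$ and $i-r\geq k$, so by alternately using periodicity and agreement before position $i$ we get
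\[
x_i=x_{i-p}=x'_{i-p}=x'_{i-p-r}=x_{i-p-r}=x_{i-r}=x'_{i-r}=x'_i,
\]
a contradiction.\qed
\end{proof}

If such a word exists, we call it the \emph{completion} of $w$. To find it, try $p=1,\dots,k$ and test~\eqref{eq:period} on the positions $k\leq i<2k$ of $w$. If some $p$ passes, the completion is $w\cdot v^\omega$, where $v$ consists of the last $p$ letters of $w$. Otherwise there is none. In particular, $|X_k|$ is the number of words $w\in\Sigma_I^{2k}$ that pass this test.

\subsection{Synthesis by backward induction}

Once the remaining input is known, outputs can be found by graph search.

\begin{lemma}\label{lem:known}
Given $q\in Q$ and $v\in\Sigma_I^+$, one can decide in time polynomial in $|\Aut|$ and $|v|$ whether $v^\omega\cup y\in L(\Aut,q)$ for some $y\in\Sigma_O^\omega$, and if so, compute a lasso representing such a word $y$.
\end{lemma}
\begin{proof}
Consider the graph with vertices $(s,j)\in Q\times\{0,\dots,|v|-1\}$. The vertex $(s,j)$ has color $\mu(s)$ and, for each $b\in\Sigma_O$, an edge labeled $b$ to $(\delta(s,v_j\cup b),\,(j+1)\bmod|v|)$. The path from $(q,0)$ labeled $y$ follows the run of $\Aut$ from $q$ on $v^\omega\cup y$.

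If this run is accepting, the path visits infinitely often a vertex of some even color $c$, and from some point on it sees no color above $c$. Hence a vertex of even color $c$ is reachable from $(q,0)$ and lies on a cycle with no color above $c$. Conversely, given such a vertex, the labels of a path to it and of the cycle form a lasso for a suitable $y$. Two breadth-first searches per vertex find such a path and cycle if they exist.\qed
\end{proof}

\begin{theorem}\label{thm:optimal}
For a deterministic parity automaton $\Aut$ and a bound $k\geq1$, an implementation of maximal score, its score, and the number $|X_k|$ can be computed in time $4^{k|I|}\cdot\poly(|\Aut|,k)$.
\end{theorem}

\paragraph{Idea \& Construction.}
For each input word $w$ with $|w|\leq2k$ and each $q\in Q$ we compute a number $V(w,q)$. It counts the sequences in $X_k$ extending $w$ that can still be served together, when $w$ has been read and $\Aut$ is in state $q$.
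\begin{itemize}
\item Let $|w|=2k$. If $w$ has a completion $w\cdot v^\omega$ and $v^\omega\cup y\in L(\Aut,q)$ for some $y$, put $V(w,q)=1$ and let $y_{w,q}$ be such a word, given as a lasso by Lemma~\ref{lem:known}. Otherwise put $V(w,q)=0$ and $y_{w,q}=\emptyset^\omega$.
\item For $|w|<2k$, put
\begin{equation}\label{eq:rec}
V(w,q)=\max_{b\in\Sigma_O}\ \sum_{a\in\Sigma_I}V\bigl(wa,\ \delta(q,a\cup b)\bigr).
\end{equation}
\end{itemize}
The implementation $\T^*$ starts in the state $(\lambda,q_0)$. In a state $(w,q)$ with $|w|<2k$, it outputs a letter $b$ that attains the maximum in~\eqref{eq:rec}, and on input $a$ it moves to $(wa,\delta(q,a\cup b))$. From a state $(w,q)$ with $|w|=2k$ onwards, it ignores its input and outputs $y_{w,q}$, using one state for each position of the lasso.

\begin{proof}
Let $\T$ be any implementation, and let $|w|\leq2k$. The first $|w|$ letters of $\T(x)$ are the same for all inputs $x$ extending $w$. Let $q_w$ be the state that $\Aut$ reaches on these letters, and let $N(w)$ be the number of $x\in X_k$ that extend $w$ and satisfy $\T(x)\in L(\Aut)$. Note that for $\T=\T^*$, the state of $\T$ after reading $w$ is $(w,q_w)$. We show by downward induction on $|w|$ that
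\begin{equation}\label{eq:claim}
N(w)\leq V(w,q_w),\qquad\text{with equality if }\T=\T^*.
\end{equation}

Let $|w|=2k$. By Lemma~\ref{lem:prefix}, $N(w)\leq1$. If $N(w)=1$, then $w$ has a completion $w\cdot v^\omega$ whose trace is accepted. The part of this trace from position $2k$ on is a word $v^\omega\cup y\in L(\Aut,q_w)$, so $V(w,q_w)=1$. Conversely, if $\T=\T^*$ and $V(w,q_w)=1$, then $\T$ continues with $y_{w,q_w}$. Its trace on the completion of $w$ is therefore accepted, and $N(w)=1$.

Let $|w|<2k$, and let $b$ be the output of $\T$ after reading $w$. Then $q_{wa}=\delta(q_w,a\cup b)$ for every $a\in\Sigma_I$, and the induction hypothesis and~\eqref{eq:rec} give
\[
N(w)=\sum_{a\in\Sigma_I}N(wa)\leq\sum_{a\in\Sigma_I}V\bigl(wa,\delta(q_w,a\cup b)\bigr)\leq V(w,q_w).
\]
For $\T=\T^*$, the first inequality is an equality by induction, and the second by the choice of $b$. This proves~\eqref{eq:claim}. Taking $w=\lambda$, we obtain
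\[
\score(\T)\leq V(\lambda,q_0)=\score(\T^*).
\]

There are at most $(2k+1)\cdot4^{k|I|}\cdot|Q|$ pairs $(w,q)$. A pair with $|w|=2k$ requires one completion test and at most one application of Lemma~\ref{lem:known}, with $|v|\leq k$. Every other pair requires $O(|\Sigma|)$ additions and comparisons of numbers bounded by $4^{k|I|}$. Each pair thus takes time polynomial in $|\Aut|$ and $k$. The completion tests also yield $|X_k|$.\qed
\end{proof}

Theorems~5 and~7 of~\cite{DFT19} follow at once. As in that paper, the base of the exponential depends on the number of input propositions.

\begin{corollary}[Synthesis]\label{cor:synthesis}
Given a deterministic parity automaton $\Aut$ and a bound $k$, one can construct a $k$-lasso-precise implementation, or determine that none exists, in time polynomial in $|\Aut|$ and exponential in $k$. The same holds for $\epsilon$-$k$-approximations, for every error rate $0\leq\epsilon\leq1$.
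\end{corollary}
\begin{proof}
Return $\T^*$ if $\score(\T^*)\geq(1-\epsilon)\,|X_k|$. Otherwise, by Theorem~\ref{thm:optimal}, no implementation reaches this score. Lasso-precise synthesis is the case $\epsilon=0$.\qed
\end{proof}

\begin{remark}
For fixed $I$ and $O$, the corollary also holds for \emph{nondeterministic} parity automata. Replace the state $q$ in each pair by the set of states reachable on the trace so far. At depth $2k$, apply Lemma~\ref{lem:known} to every state in this set, with one edge per transition in its graph, and assign the value $1$ if some application succeeds. The proof of~\eqref{eq:claim} is unchanged. Only the pairs reached from $(\lambda,\{q_0\})$ by a word over $\Sigma$ of length at most $2k$ are needed, and there are at most $(2k+1)\,|\Sigma|^{2k}$ of them.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

An environment restricted to lassos of length $k$ makes all of its choices in the first $2k$ steps. Synthesis against it therefore splits into a finite recursion for these steps and a graph search for the rest of the execution. This proves the exact and the approximate synthesis theorem of Dimitrova, Finkbeiner and Torfah together, for any number of colors, and it yields an implementation with the least possible error rate.

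\end{document}
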